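\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{pcc}{Poset Curvature Conjecture}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[The Poset Curvature Conjecture is false]
{The Poset Curvature Conjecture is false\\ in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brady and McCammond conjectured that the orthoscheme complex of a bounded
graded poset is $\CAT(0)$ if and only if the poset has no short spindles, and
proved this in rank at most four. We disprove both implications. There is a
supersolvable lattice of rank six that is $\CAT(0)$ and has a short spindle.
There is a graded lattice of rank seven that has no short spindle and is not
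$\CAT(0)$. The noncrossing partition lattice $\NC_n$ has short spindles for all
$n\ge8$, so the criterion cannot serve its intended application to braid
groups. We also prove a positive result about braids: all braid spaces are
$\CAT(0)$ if the weighted ones with at most five strings are. For the
Charney--Davis conjecture on the Deligne complexes of braid groups, four
weighted strings suffice.
\end{abstract}
\maketitle

\section{Introduction}

Brady and McCammond \cite{BM} put a piecewise Euclidean metric on the order
complex of a bounded graded poset $P$, and called the result the
\emph{orthoscheme complex} $K(P)$. They proposed the following analogue of
Gromov's flag condition. Definitions are in Section~2.

\begin{pcc}
The orthoscheme complex of a bounded graded poset $P$ is $\CAT(0)$ if and only
if $P$ has no short spindles.
\end{pcc}

Their motivation was that the $n$-strand braid group is a $\CAT(0)$ group if
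$K(\NC_n)$ is $\CAT(0)$.

\subsection*{Previous results}
The conjecture holds in rank at most four \cite[Theorem A]{BM}. It also holds
for modular lattices. These have no short spindles \cite[Proposition 6.9]{BM},
and they are $\CAT(0)$ by Haettel, Kielak and Schwer \cite{HKS} in the
complemented case and by Chalopin, Chepoi, Hirai and Osajda \cite{CCHO} in
general. Hirai \cite{Hi} extended the $\CAT(0)$ property to modular
semilattices. The complex $K(\NC_n)$ is known to be $\CAT(0)$ for $n\le7$
\cite{BM,HKS,Je}. I know of no earlier counterexample to either implication.

\subsection*{New results}

\begin{theorem}\label{A}
There is a supersolvable lattice $L$ of rank $6$ such that $K(L)$ is $\CAT(0)$
and $L$ has a short spindle. Moreover, $\NC_n$ has a short spindle for every
$n\ge8$.
\end{theorem}

\begin{theorem}\label{B}
There is a graded lattice $P$ of rank $7$, with $27$ elements, such that $P$
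has no short spindle and $K(P)$ is not $\CAT(0)$.
\end{theorem}

Our third theorem concerns the other standard curvature conjectures about
braids. Let $W_n\subset\C^n$ be the space of $n$ distinct labelled points. Given
positive masses $\mu=(\mu_1,\dots,\mu_n)$, give it the metric
$\sum\mu_i|dz_i|^2$. The \emph{braid space} $B_n(\mu)$ is the metric completion
of the universal cover $\widetilde W_n$. The \emph{real braid space} $R_n(\mu)$
is the preimage of $\R^n$ in $B_n(\mu)$.

For equal masses, $R_n$ is the product of a line and the cone over the spherical
Deligne complex of the braid group. Charney and Davis \cite{CD} conjectured that
$R_n$ is $\CAT(0)$, and Allcock \cite{Al} that $B_n$ is. The first statement is
known for $n\le4$ with equal masses \cite{Ch}. The second is known for $n\le3$
with all masses; see Panov and Petrunin \cite{PP}, who recently proved that
braid spaces have no geodesic loops.

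\begin{theorem}\label{C}
\begin{enumerate}
\item If $R_n(\mu)$ is $\CAT(0)$ for all $n\le4$ and all $\mu$, then it is
$\CAT(0)$ for all $n$ and all $\mu$.
\item If $B_n(\mu)$ is $\CAT(0)$ for all $n\le5$ and all $\mu$, then it is
$\CAT(0)$ for all $n$ and all $\mu$.
\end{enumerate}
\end{theorem}

Panov and Petrunin \cite{PP} show, by replacing strings with parallel copies,
that the equal-mass conjecture for all $n$ implies the version with arbitrary
masses. Their argument applies unchanged to $R_n$. So each of the two
conjectures is equivalent to the corresponding hypothesis of Theorem~\ref{C}.

Theorem~\ref{C} is only a reduction. I do not prove its four- and five-string
hypotheses, and I do not decide whether all braid groups are $\CAT(0)$.

\subsection*{Method}
Thomas \cite{Th} proves that graded left modular lattices
are supersolvable. He uses the modular chain to reduce the problem to one small
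lattice, generated by the chain and a single further element, and shows that
this lattice is distributive. Thus non-modular behaviour first appears when two
such lattices are glued along the chain. The lattice in Theorem~\ref{A} can be built
from a gluing of this kind, and his theorem shows that it is supersolvable.

Theorem~\ref{C} is an analogous reduction to small quotients. There the
quotients are the maps that forget strings, which are the fibrations attached to
modular elements of the partition lattice \cite{Te}. The idea of varying the
masses is from the postscript of \cite{PP}. What is new is that they can be
varied subject to a bounded number of \emph{linear} equations.
Theorem~\ref{B} is a direct construction and does not use modularity.

\section{Orthoschemes and spindles}

We follow \cite{BM}. Let $P$ be bounded and graded of rank $n$. In $K(P)$ each
maximal chain spans a Euclidean simplex with vertices
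$0,\ e_1,\ e_1+e_2,\ \dots,\ e_1+\dots+e_n$.

The \emph{diagonal link} $\Lambda(P)$ is the link of the edge $\hat0\hat1$. It
is the order complex of $P\setminus\{\hat0,\hat1\}$ with a piecewise spherical
metric. Projecting orthogonally to $e_1+\dots+e_n$ shows that an edge joining
ranks $r<s$ has length
\begin{equation}\label{edge}
\theta_n(r,s)=\arccos\sqrt{\frac{r(n-s)}{s(n-r)}}.
\end{equation}
If $K(P)$ is $\CAT(0)$, then $\Lambda(P)$ is $\CAT(1)$
\cite[Chapter II.5]{BH}. Also, $K(P\times Q)$ is isometric to
$K(P)\times K(Q)$ \cite{BM,CCHO}.

All our posets are lattices. A \emph{spindle} in an interval $[u,v]$ is a cyclic
sequence of distinct elements $y_0,\dots,y_{2k-1}$, with $k\ge2$, such that
\begin{equation}\label{spindle}
\begin{aligned}
y_{i-1}\vee y_{i+1}&=y_i, &\quad y_{i-1}\wedge y_{i+1}&=u
   &&\quad(i\text{ odd}),\\
y_{i-1}\wedge y_{i+1}&=y_i, &\quad y_{i-1}\vee y_{i+1}&=v
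   &&\quad(i\text{ even}).
\end{aligned}
\end{equation}
It is \emph{short} if the edge loop it traces in $\Lambda([u,v])$ has length
less than $2\pi$. Distinctness has two consequences.
\begin{enumerate}
\item[(S1)] The elements $y_{i-1}$ and $y_{i+1}$ are incomparable. So each $y_i$
is the join or the meet of two incomparable elements, and $y_i\ne u,v$.
\item[(S2)] We have $2k\ge6$, since $2k=4$ would give $y_1=y_0\vee y_2=y_3$.
\end{enumerate}

\section{Proof of Theorem \ref{A}}

\begin{lemma}\label{product}
Let $F$ and $E$ be graded lattices of rank $3$. Suppose that $F$ has coatoms
$u,u'$ with $u\wedge u'=\hat0$, and that $E$ has atoms $p,p'$ with
$p\vee p'=\hat1$. Then $K(F\times E)$ is $\CAT(0)$, and $F\times E$ has a short
spindle.
\end{lemma}

\begin{proof}
In a graded lattice of rank $3$, a spindle can only lie in the whole lattice. It
has at least six edges by (S2), each of length $\pi/3$ by \eqref{edge}. By the
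conjecture in rank at most four \cite[Theorem A]{BM}, $K(F)$ and $K(E)$ are
therefore $\CAT(0)$. Hence so is their product.

Consider these six distinct elements of $F\times E$:
\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
y_i&(\hat0,p')&(u,\hat1)&(u,p)&(\hat1,p)&(u',\hat0)&(u',p')\\
\text{rank}&1&5&3&4&2&3
\end{array}
\]
Computing coordinatewise gives
\[
y_0\vee y_2=y_1,\qquad y_2\vee y_4=y_3,\qquad y_4\vee y_0=y_5,
\]
and each of these three pairs has meet $(\hat0,\hat0)$. Likewise
\[
y_5\wedge y_1=y_0,\qquad y_1\wedge y_3=y_2,\qquad y_3\wedge y_5=y_4,
\]
and each of these three pairs has join $(\hat1,\hat1)$. So the $y_i$ form a
spindle in $F\times E$. By \eqref{edge} with $n=6$, its length is
\[
\arccos\tfrac15+\arccos\tfrac1{\sqrt5}+\tfrac\pi4+\tfrac\pi3+\tfrac\pi4
+\arccos\tfrac1{\sqrt5}.
\]
Since $\arccos\frac15<79^\circ$ and $\arccos\frac1{\sqrt5}<64^\circ$, this is
less than $357^\circ$.
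\end{proof}

The distributive lattice $\{0,1\}\times\{0,1,2\}$ is generated by the maximal
chain
\[
x_0=(0,0)<x_1=(1,0)<x_2=(1,1)<x_3=(1,2)
\]
and the single element $u=(0,2)$. Glue two copies along this chain, and call the
result $F$. It has atoms $x_1,a,a'$ and coatoms $x_2,u,u'$, with
\[
x_1,a,a'<x_2,\qquad a<u,\qquad a'<u'.
\]
These relations form a tree, so $F$ is a graded lattice of rank $3$. Clearly
$u\wedge u'=\hat0$.

Each copy is a distributive sublattice containing the $x_i$, and any two
comparable elements $y\le z$ lie in a common copy. Hence
$(y\vee x_i)\wedge z=y\vee(x_i\wedge z)$, so the $x_i$ are left modular.

Let $L=F\times F^{\mathrm{op}}$. It is graded, and pairs of left modular
elements are left modular, so it has a maximal chain of left modular elements.
Every finite lattice with these two properties is supersolvable
\cite[Theorem 1]{Th}. Lemma~\ref{product} applies to $L$, which proves the first
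assertion of Theorem~\ref{A}.

In $\NC_4$ the coatoms $12|34$ and $14|23$ have meet $\hat0$, and the atoms
$13|2|4$ and $24|1|3$ have join $\hat1$. So $\NC_4\times\NC_4$ has a short
spindle. For $n\ge8$ this product is the interval of $\NC_n$ below the partition
whose nonsingleton blocks are $1234$ and $5678$. \qed

\section{Proof of Theorem \ref{B}}

We make a diagonal link from a spherical quadrilateral and an arc joining two
opposite corners. A loop may cross the quadrilateral along its diagonal, but a
spindle must follow edges.

\subsection*{The lattice}
Let $P_0$ consist of $\hat0$ and $\hat1$, with assigned ranks $0$ and $7$, and
ten further elements:
\[
\text{rank }2:\ p,m;\qquad
\text{rank }3:\ a,a',c,c';\qquad
\text{rank }4:\ q,j,d,d'.
\]
The order among these ten is generated by
\[
p<a'<j,\qquad m<a',\qquad m<a<j,\qquad a<q,
\]
together with the zigzag
\begin{equation}\label{zigzag}
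q>c<d>c'<d'>p.
\end{equation}
The incomparable pairs with a common lower bound other than $\hat0$ are
\[
\{a',d'\},\ \{j,d'\},\ \{a,a'\},\ \{a',q\},\ \{j,q\},\ \{q,d\},\ \{d,d'\}.
\]
They have greatest lower bounds $p,p,m,m,a,c,c'$ respectively. So $P_0$ is a
lattice.

Replace each cover relation of $P_0$ whose assigned ranks differ by $k$ with a
chain of length $k$. Inserting an element into a cover relation preserves the
lattice property and all existing joins and meets. The result is a graded
lattice $P$ of rank $7$, in which the elements of $P_0$ have their assigned
ranks. We have inserted $15$ elements, each with one upper and one lower cover.

By \eqref{edge}, the relevant edge lengths in $\Lambda(P)$ are
\begin{align*}
\alpha&=\theta_7(2,3)=\arccos\sqrt{8/15},& 43.08^\circ&<\alpha<43.09^\circ,\\
\beta&=\theta_7(3,4)=\arccos(3/4),& 41.40^\circ&<\beta<41.41^\circ,\\
\delta&=\theta_7(2,4)=\arccos\sqrt{3/10},& 56.78^\circ&<\delta<56.79^\circ.
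\end{align*}
The zigzag \eqref{zigzag} has length $4\beta+\delta$.

\subsection*{There is no short spindle}
By (S1), a spindle in any interval of $P$ contains no inserted element. So it is
a cycle in the comparability graph of $P_0\setminus\{\hat0,\hat1\}$. The
vertices $c,d,c',d'$ have degree two in this graph. Hence the cycle either
contains the whole zigzag or lies in $V=\{p,m,a,a',j,q\}$.

Suppose it lies in $V$. By (S2) it uses all six vertices. But the only
neighbours of $q$ in $V$ are $m$ and $a$, which are comparable. This contradicts
(S1).

So the spindle contains the zigzag. Since $c\wedge c'=\hat0$ and
$d\vee d'=\hat1$, its interval is all of $P$. The rest of it is a path from $q$
to $p$ in $V$. There is no such path with fewer than three edges. Those with
three edges are
\[
q\,a\,j\,p,\qquad q\,m\,a'\,p,\qquad q\,m\,j\,p.
\]
Each contains an edge of length $\delta$, so each has length at least
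$2\beta+\delta$. A path with four or more edges has length at least
$4\beta>2\beta+\delta$. Thus every spindle has length at least
\[
6\beta+2\delta>361.9^\circ.
\]

\subsection*{The complex is not $\CAT(0)$}
The chains $pa'j$, $ma'j$, $maj$ and $maq$ span four congruent spherical
triangles with sides $\alpha,\beta,\delta$. Since
$\cos\delta=\cos\alpha\cos\beta$, each has a right angle at its vertex of rank
$3$. Its angles $\chi$ and $\psi$ at the vertices of ranks $2$ and $4$ satisfy
\[
\cos\chi=\frac{\tan\alpha}{\tan\delta}=\sqrt{\frac38},\qquad
\cos\psi=\frac{\tan\beta}{\tan\delta}=\frac1{\sqrt3}.
\]
In particular $\chi,\psi<\pi/3$.

The first two triangles form a spherical triangle $pmj$, with $a'$ on the side
$pm$. The last two form a spherical triangle $mjq$, with $a$ on the side $jq$.
Their union along $mj$ is a quadrilateral with angles $\chi,3\chi,\psi,3\psi$ at
$p,m,q,j$. All four angles are less than $\pi$, so the quadrilateral is convex
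and contains its diagonal $pq$.

The length $\ell$ of this diagonal is given by the law of cosines at $j$:
\begin{align*}
\cos\ell&=\cos\delta\cos2\beta+\sin\delta\sin2\beta\cos3\psi\\
&=\sqrt{\frac3{10}}\cdot\frac18
 -\sqrt{\frac7{10}}\cdot\frac{\sqrt{63}}8\cdot\frac5{3\sqrt3}
 =-\sqrt{\frac8{15}}.
\end{align*}
So $\ell=\pi-\alpha$. The diagonal and the zigzag form a loop $\zeta$ in
$\Lambda(P)$ of length
\[
\pi-\alpha+4\beta+\delta<359.4^\circ.
\]

We claim that $\zeta$ is not null-homotopic. Send each inserted element to the
upper end of its chain, or to the lower end if the upper end is $\hat1$. This is
an order-preserving retraction of $P\setminus\{\hat0,\hat1\}$ onto
$P_0\setminus\{\hat0,\hat1\}$. In the order complex of the latter, the edge $cd$
lies in no triangle, and $\zeta$ traverses it exactly once. So $\zeta$ is
nonzero in homology.

In a $\CAT(1)$ space, a loop of length less than $2\pi$ lies in an open ball of
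radius $\pi$, and such balls are contractible \cite[II.1.4]{BH}. Therefore
$\Lambda(P)$ is not $\CAT(1)$, and $K(P)$ is not $\CAT(0)$. \qed

\section{Proof of Theorem \ref{C}}

We prove both parts together. Let $X_n$ stand for $R_n$ or $B_n$, and put $d=1$
or $d=2$ accordingly. Changing the masses changes the metric by a bi-Lipschitz
equivalence, so the underlying space is fixed. Write $z_i$ for the position of
the $i$th string. For a path $\gamma\colon[0,1]\to X_n$ and $\nu\in\R^n$, put
\[
E_i(\gamma)=\int_0^1|(z_i\circ\gamma)'|^2,\qquad
E_\nu(\gamma)=\sum_i\nu_iE_i(\gamma).
\]
Then $E_\mu$ is the energy in $X_n(\mu)$. All homotopies fix endpoints.

We use two standard facts about these spaces; compare \cite{PP}.
\begin{itemize}
\item $X_n(\mu)$ is isometric to $\Delta\times\operatorname{Cone}(\Sigma)$. Here
$\Delta\cong\R^d$ is the locus where all strings coincide, the cone is the locus
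where the centre of mass is $0$, and $\Sigma$ is a piecewise spherical complex
with finitely many shapes.
\item Near a point outside $\Delta$, the space is isometric to an open subset of
a product of spaces of the same kind with fewer strings. There is one factor for
each cluster of coinciding strings.
\end{itemize}

Multiplying all imaginary parts by $\tau\in(0,1]$ defines a $1$-Lipschitz
isotopy of $W_n$. Lift it to $\widetilde W_n$, extend it to the completion, and
let $\tau\to0$. This gives a $1$-Lipschitz retraction $r\colon B_n\to R_n$ with
$z_i\circ r=\operatorname{Re}z_i$. When $d=2$, let $r$ be the identity instead.
In both cases $r$ retracts $B_n$ onto $X_n$ and increases no $E_i$.

Let $n>d+3$, and assume inductively that the spaces with fewer strings are
$\CAT(0)$ for all masses. Then $X_n\setminus\Delta$ is locally $\CAT(0)$ for all
masses.

Suppose that $X_n(\mu)$ is not $\CAT(0)$. Then $\Sigma$ is locally $\CAT(1)$ but
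not $\CAT(1)$, so it contains an isometrically embedded circle of length less
than $2\pi$ \cite[II.5.4]{BH}. Let $x,y$ be opposite points of this circle,
viewed as unit vectors in the cone. The sectors over the two semicircles contain
distinct geodesics $\gamma_0,\gamma_1$ from $x$ to $y$. Their common length is
less than $2$, so
\[
E_\mu(\gamma_0)=E_\mu(\gamma_1)=4-\eta\quad\text{for some }\eta>0.
\]

\subsection*{Step 1: a segment of masses}
Write $x_i=z_i(x)$ and $y_i=z_i(y)$, and put
$b(\nu)=2\sum\nu_i(|x_i|^2+|y_i|^2)$. Consider the equations
\begin{gather}
\sum\nu_i(x_i+y_i)=0,\qquad \sum\nu_i(|x_i|^2-|y_i|^2)=0,\label{balance}\\
b(\nu)-E_\nu(\gamma_0)=\eta,\qquad b(\nu)-E_\nu(\gamma_1)=\eta.\label{gap}
\end{gather}
These are $d+3$ real affine equations in $\nu$, and $\mu$ satisfies them. Since
$n>d+3$, there is a line of solutions through $\mu$. Follow it in a direction in
which some mass decreases, until a mass first vanishes.

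We get a segment of solutions $\mu^t$, $0\le t\le1$, with $\mu^0=\mu$ and all
masses positive for $t<1$. The support $I$ of $\mu^1$ is a proper subset of
$\{1,\dots,n\}$. It is nonempty by \eqref{gap}.

Call a path $\gamma$ from $x$ to $y$ \emph{$t$-admissible} if
$E_{\mu^t}(\gamma)<b(\mu^t)$.

\begin{lemma}\label{barrier}
A $t$-admissible path does not meet $\Delta$.
\end{lemma}

\begin{proof}
Suppose all strings are at position $h$ at time $s$. Expanding
\[
\int_0^s|z_i'+2x_i|^2+\int_s^1|z_i'-2y_i|^2\ge0
\]
gives
\[
E_i(\gamma)\ge4(1-s)|x_i|^2+4s|y_i|^2-4\langle h,x_i+y_i\rangle.
\]
Multiply by $\mu_i^t$ and sum. By \eqref{balance}, we get
$E_{\mu^t}(\gamma)\ge b(\mu^t)$.
\end{proof}

\subsection*{Step 2: straightening}

\begin{lemma}\label{straight}
Fix $t<1$ and use the metric $\mu^t$. To each $t$-admissible path $\gamma$ one
can assign a local geodesic $S_t(\gamma)$ from $x$ to $y$ so that:
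\begin{enumerate}
\item $\gamma$ is homotopic to $S_t(\gamma)$ through paths of energy at most
$E_{\mu^t}(\gamma)$;
\item $S_t$ is locally constant in the uniform topology;
\item $S_t(\gamma)=\gamma$ if $\gamma$ is a local geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the space of constant-speed local geodesics
$[0,1]\to X_n\setminus\Delta$ starting at $x$, with the uniform metric. The
space $X_n\setminus\Delta$ is locally complete and locally $\CAT(0)$. Hence the
endpoint map $G\to X_n\setminus\Delta$ is a local isometry, and length is
locally $1$-Lipschitz on $G$ \cite[II.4.3, II.4.5]{BH}.

Lift $\gamma$ to a path $s\mapsto c_s$ in $G$, starting at the constant path,
for as long as possible. The length of $c_s$ is at most that of
$\gamma|_{[0,s]}$. Let $\gamma^s$ traverse $c_s$ during $[0,s]$ and then follow
$\gamma$. By Cauchy--Schwarz, its energy is at most that of $\gamma$.

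Suppose the lift is defined on $[0,s_0)$. It has finite length, so $c_s$
converges uniformly in the complete space $X_n$ as $s\to s_0$. The limit of
$\gamma^s$ is admissible, so it misses $\Delta$ by Lemma~\ref{barrier}. In a
locally $\CAT(0)$ space, a uniform limit of local geodesics of bounded speed is
a local geodesic. Thus the lift extends to $s_0$, and hence to all of $[0,1]$.

Put $S_t(\gamma)=c_1$. The paths $\gamma^s$ prove (1). Uniformly close paths
have close lifts, and the fibre of $G$ over $y$ is discrete, which proves (2). A
local geodesic lifts to its own initial segments, which proves (3).
\end{proof}

\subsection*{Step 3: moving the paths off the singular set}
The space $B_n$ is the completion of the length space $\widetilde W_n$. So for
small $\varepsilon$ we can approximate $\gamma_k$, for $k=0,1$, by a path
$\lambda_k$ in $B_n$ of the following form.
\begin{itemize}
\item On $[0,\varepsilon]$, both paths follow the same geodesic, of length at
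most $\varepsilon$, from $x$ to a point $x'\in\widetilde W_n$. On
$[1-\varepsilon,1]$, both follow the same such geodesic from a point
$y'\in\widetilde W_n$ to $y$.
\item Both are constant on $[\varepsilon,2\varepsilon]$ and on
$[1-2\varepsilon,1-\varepsilon]$.
\item On $[2\varepsilon,1-2\varepsilon]$, each is piecewise smooth in
$\widetilde W_n$.
\end{itemize}
We can arrange that, as $\varepsilon\to0$, $\lambda_k\to\gamma_k$ uniformly and
$\limsup E_\mu(\lambda_k)\le E_\mu(\gamma_k)$. Each $E_i$ is lower
semicontinuous, so $E_i(\lambda_k)\to E_i(\gamma_k)$ for every $i$.

By \eqref{gap} and Lemma~\ref{straight}, we may therefore fix $\varepsilon$ so
that
\begin{equation}\label{approx}
E_{\mu^t}(\lambda_k)\le b(\mu^t)-\eta/2\quad(0\le t\le1),
\qquad S_0(r\lambda_k)=\gamma_k.
\end{equation}
Let $T$ be the set of $t\in[0,1)$ for which $r\lambda_0$ and $r\lambda_1$ are
homotopic through $t$-admissible paths. Since $\gamma_0\ne\gamma_1$ and $S_0$ is
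locally constant, $0\notin T$.

\subsection*{Step 4: $T$ is open and closed in $[0,1)$}
Let $t\in T$. By Lemma~\ref{straight}(2),
$S_t(r\lambda_0)=S_t(r\lambda_1)$. By Lemma~\ref{straight}(1) and
\eqref{approx}, the two paths are then homotopic through paths with
$E_{\mu^t}\le b(\mu^t)-\eta/2$.

Now $E_{\mu^{t'}}\le\max_i(\mu_i^{t'}/\mu_i^t)\,E_{\mu^t}$. So this homotopy is
$t'$-admissible whenever $|t'-t|$ is below a positive bound, and that bound can
be chosen uniformly for $t$ in a compact subset of $[0,1)$. Hence $T$ is open
and closed. As $0\notin T$, the set $T$ is empty.

\subsection*{Step 5: $T$ contains all $t$ near $1$}
Forgetting the strings outside $I$ is a smooth fibre bundle $W_n\to W_I$ of
aspherical manifolds \cite{FN}. It has a Lipschitz section, which puts each
string $j\notin I$ at the real point $j+\max_{i\in I}\operatorname{Re}z_i$.

On universal covers we get a bundle
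$f\colon\widetilde W_n\to\widetilde W_I$ with contractible fibres, and a
Lipschitz section $\sigma$. The section extends to the completions. It commutes
with scaling the imaginary parts, so $r\sigma=\sigma r$.

Let $\omega_k$ be the restriction of $f\lambda_k$ to
$[2\varepsilon,1-2\varepsilon]$. Choose smooth paths within fibres of $f$, one
from $x'$ to $\sigma f(x')$ and one from $\sigma f(y')$ to $y'$. Form
$\lambda_k^*$ from $\lambda_k$ by replacing its two constant pieces with these
paths, and its middle piece with $\sigma\omega_k$.

On $[\varepsilon,1-\varepsilon]$, the paths $\lambda_k$ and $\lambda_k^*$ are
lifts of the same path in $\widetilde W_I$, with the same endpoints. The bundle
is trivial over this interval and its fibre is simply connected. So there is a
Lipschitz homotopy from $\lambda_k$ to $\lambda_k^*$ that does not change the
coordinates $z_i$ with $i\in I$. Apply $r$ to this homotopy.

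The paths $r\lambda_0^*$ and $r\lambda_1^*$ differ only in their middle pieces,
which are $\sigma r\omega_0$ and $\sigma r\omega_1$. The space $X_I(\mu^1)$ is
$\CAT(0)$ by induction. By convexity of its metric, the geodesic homotopy from
$r\omega_0$ to $r\omega_1$ has energy at most the larger of their two energies.
Apply $\sigma$ to this homotopy.

Combining the three homotopies joins $r\lambda_0$ to $r\lambda_1$ in $X_n$.
Along the combined homotopy,
\[
E_{\mu^1}\le b(\mu^1)-\eta/2
\]
by \eqref{approx}, and every $E_i$ is bounded. So it is $t$-admissible for all
$t$ close enough to $1$. This contradicts Step~4, and completes the
induction. \qed

\end{document}
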